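\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\What}{\widehat{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ch}{\operatorname{ch}}

\title{{\bf Strongly finite vertex operator algebras without rational free field realizations}}
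\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We exhibit infinitely many strongly finite vertex operator algebras that cannot be conformally embedded in a strongly rational vertex operator algebra, however its conformal vector is shifted, nor in any $\N$-graded rational vertex operator algebra. Both statements remain true after tensoring with a strongly rational vertex operator algebra. The examples are simple principal $W$-algebras of types $D_4$, $E_6$, $E_7$ and $E_8$ at non-admissible levels. We control their modules with an $\mathfrak{sl}(2,\C)$ selection rule for intertwining operators out of generalized Verma modules. We then show that the resulting Kazhdan-Lusztig characters are incompatible with the modular invariance and Galois symmetry of rational theories.
\end{abstract}

\section{Introduction}

The best understood logarithmic conformal field theories come from vertex operator algebras that are $C_2$-cofinite but not rational. Following \cite{CrG}, call a vertex operator algebra \emph{strongly finite} if it is simple, self-contragredient, $C_2$-cofinite and of CFT type, and \emph{strongly rational} if it is also rational. The triplet algebras \cite{AdM2}, the even symplectic fermion algebras \cite{Ab} and the Feigin-Tipunin algebras \cite{FT} all have a common construction. One starts from a lattice vertex operator algebra, shifts its conformal vector $\omega$ to $\omega+L(-1)u$ for a vector $u$ of weight one, and takes the joint kernel of some screening operators. Such an embedding is also the input for the comparison with quantum groups in \cite{CLR}. It is thus a basic question whether every strongly finite vertex operator algebra is a conformal subalgebra of a strongly rational one with a possibly shifted conformal vector.

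Shimizu and Yadav asked a categorical form of this question \cite[Question 7.20]{SY}. Ostrik and Utiralova \cite{OU} answered it by constructing, from tilting modules for a quantum group, a non-semisimple modular tensor category with no non-trivial commutative exact algebra. Their construction does not supply a vertex operator algebra. On the vertex algebraic side, strongly finite non-rational algebras have recently been found among simple $W$-algebras \cite{AV,LMW}. In particular, Adamovi\'c and Vukorepa \cite{AV} treated the principal $W$-algebra of type $D_4$ and central charge $-50$, a member of a family predicted in \cite{XY}. But the non-rationality of an algebra says nothing about its extensions, as the triplet algebras show. To our knowledge, the question for vertex operator algebras has remained open.

Here we answer it in the negative. Let $\g$ have type $D_4$, $E_6$, $E_7$ or $E_8$, with Coxeter number $h$, and put $p=4$, $9$, $14$ or $24$, respectively. For $q>h$ prime to $p$, let $V$ be the simple principal $W$-algebra of $\g$ at level $-h+p/q$. It is strongly finite by results of Arakawa \cite{Ar1,Ar2} and Adamovi\'c, Dai and Sun \cite{ADS}. Our main theorem says that for every strongly rational $U$:
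\begin{enumerate}
\item[(a)] $V\otimes U$ has no $\N$-graded rational conformal extension;
\item[(b)] if $q$ lies outside a finite set depending only on $\g$, then $V\otimes U$ is not a conformal subalgebra of any shift of a strongly rational vertex operator algebra.
\end{enumerate}
Negative conformal weights are allowed in (b). For $D_4$, both statements hold for all primes $q\geq 13$.

One step of our proof is in the spirit of McRae and Yang \cite{MY}. They recover an intertwining operator among generalized Verma modules from its lowest matrix coefficients. They then use an $\mathfrak{sl}(2,\C)$ selection rule, together with Kazhdan-Lusztig multiplicities, to decide how the operator treats maximal submodules and irreducible quotients. We apply a similar selection rule to the intertwining operator by which the maximal ideal of the universal affine vertex operator algebra acts on a Verma module. At our levels, the generators of this ideal involve only $\mathfrak{sl}(2,\C)$-modules of dimension at most three. The selection rule then shows that the set of highest weights of modules for the simple quotient is stable under almost every simple reflection. Since this set is finite, very few weights can belong to it.

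The main difficulty is to pass from modules for $V$ to an unknown extension of $V$. To each $V$-module we attach an integer-valued function on a lattice, which records its expansion in Verma modules. For modules of a rational extension, Zhu's theorem forces these functions to be periodic. Periodicity requires a composition factor of negative conformal weight, which gives (a). For (b), we use the Galois symmetry of Coste and Gannon \cite{CoG}, which says here that suitable dilations of these functions again come from modules, up to sign. Such parity rules are a standard tool for studying extensions of rational theories (see \cite{G}). In a non-semisimple block they constrain several multiplicities at once, and two dilations already give a contradiction.

Our results leave open one case, that of a simple rational extension which has negative weights and is not a shift of a strongly rational algebra. We know of no vertex operator algebra of this kind. The module category of $V$ is a modular tensor category by \cite{M}, and we expect, but do not prove, that it is not Witt equivalent to a semisimple one.

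Section 2 fixes notation for affine Lie algebras, and Section 3 computes the characters we need. Section 4 collects results on affine vertex operator algebras and $W$-algebras. In Section 5 we prove the selection rule and apply it to $V$-modules, and in Section 6 we discuss trace functions. The main theorems are proved in Section 7 and illustrated in Section 8. The Appendix identifies the modular transformation of trace functions with a Fourier transform.

\section{Affine Lie algebras and their highest weight modules}

Let $\g$ be the simple Lie algebra of type $D_4$, $E_6$, $E_7$ or $E_8$, with rank $r$, Coxeter number $h$ and Cartan subalgebra $\h$. We identify $\h$ with $\h^*$ using the invariant form $(\cdot,\cdot)$ for which roots have square length $2$. We write $\Delta$, $Q$, $P$, $W$, $\rho$ and $\theta$ for the root system, root lattice, weight lattice, Weyl group, Weyl vector and highest root.

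The affine Lie algebra $\ghat$ has simple roots $\alpha_0=\delta-\theta,\alpha_1,\ldots,\alpha_r$, numbered so that node $1$ is the neighbor of node $0$. Write $\delta=\sum_i a_i\alpha_i$, so that $a_0=1$, $a_1=2$ and $\sum_i a_i=h$. The affine Dynkin diagram is a tree with one branch node $\star$. We write $i\sim j$ for adjacent nodes and $d_i$ for the distance from $\star$ to $i$. Node $0$ is the end of a longest arm. Set $p=h-a_\star$:
\[
\begin{array}{c|cccc}
 & D_4&E_6&E_7&E_8\\ \hline
h&6&12&18&30\\
a_\star&2&3&4&6\\
(a_i)_{i\sim\star}&(1,1,1,1)&(2,2,2)&(2,3,3)&(3,4,5)\\
p&4&9&14&24
\end{array}
\]
Throughout the paper, $q>h$ is an integer prime to $p$, and
\[
\kappa=p/q,\qquad k=\kappa-h.
\]

The affine Weyl group $\What=W\ltimes Q$ has simple reflections $s_0,\ldots,s_r$ and sign character $\varepsilon$. We need its action on $\h$ at several scales $t>0$. For a real root $\beta=\bar\beta+n\delta$, where $\bar\beta\in\Delta$, and for $w=(\bar w,\gamma)\in\What$, put
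\[
\langle\beta,x\rangle_t=(\bar\beta,x)+nt,\qquad w\circ_t x=\bar wx+t\gamma .
\]
Then $\langle w\beta,w\circ_t x\rangle_t=\langle\beta,x\rangle_t$ and $s_i\circ_t x=x-\langle\alpha_i,x\rangle_t\,\bar\alpha_i$.

For $x\in\h$, let $M(x)$ be the Verma $\ghat$-module of level $k$ whose highest weight restricts to $x-\rho$ on $\h$, graded by the Sugawara operator $L(0)$. Let $L(x)$ be its irreducible quotient. A real root $\beta$ is \emph{integral} for $x$ if $\langle\beta,x\rangle_\kappa\in\Z$. The reflections in these roots generate the integral Weyl group of $x$, which acts by $\circ_\kappa$. By the linkage principle,
\begin{equation}\label{numer}
\ch L(x)=\sum_y N_x(y)\ch M(y),
\end{equation}
where $N_x$ is an integer-valued function supported on the orbit of $x$ under this group. This orbit is contained in $x+Q$.

\begin{lemma}\label{growth}
For $x\in\h_\R$ and $\epsilon>0$, we have $N_x(y)=O(e^{\epsilon(y,y)})$.
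\end{lemma}
\begin{proof}
The highest weights of $M(x)$ and $M(y)$ differ by $x-y+\frac{(y,y)-(x,x)}{2\kappa}\delta$, whose height $n$ is $O(1+(y,y))$. Multiplying \eqref{numer} by the Weyl denominator shows that $|N_x(y)|$ is at most the coefficient of $z^n$ in $\prod_{j\geq1}\big(\frac{1+z^j}{1-z^j}\big)^{\dim\g}$. This series converges for $|z|<1$.
\end{proof}

We write $P_q=\{\nu\in P\mid 0<(\nu,\alpha)<q\text{ for all positive }\alpha\in\Delta\}$. Note that $\rho\in P_q$.

\begin{lemma}\label{integral}
Let $x=y-\kappa\nu$, where $y\in P$ and $\nu\in P_q$. Then
\[
\beta=\alpha+j\delta\longmapsto\beta'=\alpha+((\alpha,\nu)+jq)\delta
\]
is an isomorphism from the system of all real roots onto the system of roots integral for $x$. It preserves positivity, and $\langle\beta',x\rangle_\kappa=\langle\beta,y\rangle_p$. In particular, no root in $\Delta$ is integral for $x$, and the integral Weyl group is a copy of $\What$ acting by $y-\kappa\nu\mapsto w\circ_p y-\kappa\nu$.
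\end{lemma}
\begin{proof}
The number $\langle\alpha+n\delta,x\rangle_\kappa=(\alpha,y)+(n-(\alpha,\nu))p/q$ is an integer exactly when $n\equiv(\alpha,\nu)\pmod q$. Positivity is preserved because $0<(\alpha,\nu)<q$ for $\alpha>0$.
\end{proof}

\section{Characters of subregular highest weight modules}

We call the numbers $\langle\alpha_i,y\rangle_p$ the \emph{labels} of $y\in P$. Since $p=h-a_\star$, there is a weight $\lambda$ with label $0$ at $\star$ and label $1$ at every other node. Put $Y=\What\circ_p\lambda$. If $\star=i_0,i_1,\ldots,i_d=i$ is the path from $\star$ to $i$, we set
\[
w_i=s_{i_d}\cdots s_{i_1}s_\star,\qquad y_i=w_i\circ_p\lambda .
\]
Thus $y_\star=\lambda$. The reflection $s_j$ negates the $j$th label and adds that label to the adjacent ones, so induction on $d_i$ gives:

\begin{lemma}\label{labels}
For $i\neq\star$, the weight $y_i$ has label $-d_i$ at $i$, label $d_i+1$ at the next node of the arm if there is one, and label $1$ everywhere else. In particular, $y_0=\rho$ and $Y\subseteq\rho+Q$.
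\end{lemma}

Let $P_{z,w}$ be the Kazhdan-Lusztig polynomials of $\What$ \cite{KL}. The elements $C_w=\sum_z P_{z,w}(1)z$ form a basis of $\Z[\What]$. Let $D_w:\What\to\Z$ be the dual functions, so that $D_w(C_z)=\delta_{w,z}$ after linear extension. By Lemma \ref{integral}, the character formula of Kashiwara and Tanisaki \cite[Theorem 1.1]{KT} takes the following form:

\begin{thm}\label{KT}
If $\nu\in P_q$ and $ws_\star<w$, then
\[
\ch L(w\circ_p\lambda-\kappa\nu)=\sum_{z\in\What}D_w(z)\ch M(z\circ_p\lambda-\kappa\nu).
\]
\end{thm}

We write $[\beta:\alpha_i]$ for the coefficient of $\alpha_i$ in $\beta$. For $i=0$, the next formula is that of \cite{KW,BKK}. We need it for every node, so we include a proof.

\begin{prop}\label{chars}
For $\nu\in P_q$, we have $\ch L(y_i-\kappa\nu)=\sum_{y\in Y}N_i(y)\ch M(y-\kappa\nu)$, where
\begin{equation}\label{Ni}
N_i(z\circ_p\lambda)=(-1)^{d_i}\varepsilon(z)\,[z\alpha_\star:\alpha_i].
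\end{equation}
\end{prop}
\begin{proof}
Let $\mu(z,w)$ be the symmetric Kazhdan-Lusztig function. Dualizing the formula in \cite{KL} for the product of a simple reflection $s$ with $C_z$ gives
\[
sD_w=-D_w\quad\text{if }sw>w,\qquad sD_w=D_w+\sum_{sz>z}\mu(z,w)D_z\quad\text{if }sw<w .
\]
Define $\bar D_w$ on $Y$ by $\bar D_w(z\circ_p\lambda)=D_w(z)+D_w(zs_\star)$. By the right-handed form of the first relation, $\bar D_w=0$ unless $ws_\star<w$. By Theorem \ref{KT}, the coefficients we want are $N_i=\bar D_{w_i}$.

The only left descent of $w_i$ is $s_i$. Suppose that $s_iz>z$, $zs_\star<z$ and $\mu(z,w_i)\neq0$. Then $w_i\leq_L z\leq_L s_\star$ in the left preorder of \cite{KL}. The non-identity elements with a unique reduced expression form a two-sided cell \cite[Section 3]{Lu}. This cell contains $w_i$ and $s_\star$, and therefore also $z$. Since the diagram is a simply-laced tree, $z=w_j$ for some $j\neq i$. As $w_i$ and $w_j$ have different left descents, \cite[(2.3.e)]{KL} shows that $\mu(w_j,w_i)$ is $1$ if $j\sim i$ and $0$ otherwise. Hence
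\[
s_jN_i=-N_i\quad(j\neq i),\qquad s_iN_i=N_i+\sum_{j\sim i}N_j,\qquad N_i(\lambda)=\delta_{i,\star}.
\]
These relations determine the $N_i$. The right side of \eqref{Ni} satisfies them, because $s_j$ changes only the coefficient of $\alpha_j$ and $[s_i\beta:\alpha_i]=-[\beta:\alpha_i]+\sum_{j\sim i}[\beta:\alpha_j]$.
\end{proof}

\section{Affine vertex operator algebras and $W$-algebras}

Vertex operator algebras are $\Z$-graded, with finite-dimensional weight spaces and weights bounded below. A \emph{conformal extension} of a vertex operator algebra is a vertex operator algebra which contains it and has the same conformal vector. Modules are ordinary modules, except that for affine vertex operator algebras we also allow highest weight $\ghat$-modules.

Let $V^k$ be the universal affine vertex operator algebra of level $k$, with maximal ideal $J$ and simple quotient $L_k$. Set
\[
\cS=\{x\in\h\mid L(x)\text{ is an }L_k\text{-module}\}.
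\]

\begin{prop}\label{affine}
\begin{enumerate}
\item[(1)] The ideal $J$ is generated by a finite-dimensional graded $\g$-submodule $F$ which is annihilated by $g(n)$ for all $g\in\g$ and $n>0$. Every weight $\mu$ of $F$ satisfies $|(\mu,\alpha)|\leq2$ for all $\alpha\in\Delta$.
\item[(2)] The associated variety of $L_k$ lies in the nilpotent cone, and $\cS$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Consider first the integer level $p-h=-h/6-1$. There, by \cite[Theorem 3.1 and its proof]{ArM}, the maximal ideal is generated by singular vectors of $\h$-weights $\theta+\theta_j$, where the $\theta_j$ are the highest roots of the components of $\Delta\cap\theta^\perp$.

At both levels $p-h$ and $k$, the integral Weyl group of $\rho$ is $\What$ acting by $\circ_p$, and the orbit of $\rho$ contains the dominant weight $\lambda$. Fiebig's theorem \cite[Theorem 11]{F} says that a non-critical block with a dominant weight depends only on its integral Coxeter system and the finite stabilizer of that weight. It thus gives an equivalence of the two blocks which takes $M(y)$ to $M(y)$ for $y\in Y$. The vacuum module is the quotient of $M(\rho)$ by the images of all maps from the modules $M(s_i\rho)$, $i\neq0$. So the equivalence matches the vacuum modules and their maximal submodules. Hence $J$ is also generated by singular vectors of $\h$-weights $\theta+\theta_j$. The $\g$-module $F$ that they generate has the required properties, since $(\theta+\theta_j,\theta)=2$.

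(2) The first assertion holds at level $p-h$ by \cite{ArM}. By \cite[Theorem 1.1 and Corollary 1.2]{ADS}, it holds at level $-h+p/q$ for every $q$ prime to $p$. Write the Zhu algebra of $L_k$ as $U(\g)/I$. Then $\operatorname{gr}I$ contains a power of every homogeneous invariant polynomial of positive degree. So $I$ meets the center of $U(\g)$ in an ideal of finite codimension, and $\cS$ is finite.
\end{proof}

Let $\cW^k$ be the universal principal $W$-algebra of $\g$ at level $k$. From now on, $V$ denotes its simple quotient. Its central charge is
\begin{equation}\label{cc}
c=r-rh(h+1)\frac{(q-p)^2}{pq}.
\end{equation}
Call $x$ \emph{antidominant} if $(x,\alpha)\notin\Z_{>0}$ for all positive $\alpha\in\Delta$. Let $H$ be the ``$-$'' Drinfeld-Sokolov reduction functor. We use the following results of Arakawa.

\begin{thm}\label{arakawa}
\begin{enumerate}
\item[(1)] The functor $H$ is exact on category $\mathcal{O}$ at level $k$ and compatible with the $L(0)$-gradings up to a constant shift. The module $\bM(x)=H(M(x))$ is a Verma $\cW^k$-module which depends only on $Wx$ and has character $e^{\pi i\tau(x,x)/\kappa}/\eta(\tau)^r$. The irreducible quotients $\bL(x)$, for $x\in\h/W$, are the distinct irreducible $\cW^k$-modules. Moreover, $H(L(x))$ is $\bL(x)$ if $x$ is antidominant, and $0$ otherwise.
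\item[(2)] The ``$+$'' reduction of $L_k$ is $V$, and $V\cong\bL(\rho-\kappa\rho)$.
\item[(3)] If $x$ is antidominant and $\bL(x)$ is a $V$-module, then $x\in\cS$.
\item[(4)] The associated variety of $V$ is the intersection of that of $L_k$ with the Kostant slice.
\end{enumerate}
\end{thm}

Parts (1) and (2) are in \cite[Main Theorems 1 and 2]{Ar1}; the hypothesis for (2) holds because $q>h$. Part (3) follows from the description of the Zhu algebra of a reduction in \cite[Section 8]{Ar3}, and (4) is in \cite{Ar2}. Conventions for the parameter $x$ differ by the duality automorphism of the Dynkin diagram, which fixes $\rho$ and preserves $\cS$.

The Kostant slice meets the nilpotent cone in one point, so $V$ is $C_2$-cofinite. It is of CFT type with $V_1=0$, hence self-contragredient. Thus $V$ is strongly finite. In particular, it has finitely many irreducible modules, and every $V$-module has finite length.

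\section{Intertwining operators from the maximal ideal}

By Proposition \ref{affine}, $J$ is a quotient of the generalized Verma module $V^F$ induced from $F$. The action of $J$ on $M(x)$ is therefore an intertwining operator of type $\binom{M(x)}{V^F\,M(x)}$. For $v\in F$, let $v(m)$ be the component of this operator which lowers conformal weight by $m$. The commutator formula reads
\begin{equation}\label{comm}
[g(n),v(m)]=(g\cdot v)(m+n)\qquad(g\in\g).
\end{equation}
If $v$ lies in the zero weight space $F[0]$, then $v(0)$ acts on a highest weight vector $v_x\in M(x)$ by a scalar $P_v(x)$, which is a polynomial in $x$. As in \cite[Section 7]{MY}, these lowest coefficients decide what happens on the irreducible quotient.

\begin{lemma}\label{descent}
We have $x\in\cS$ if and only if $P_v(x)=0$ for all $v\in F[0]$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Suppose it holds. By \eqref{comm}, the images of all the $v(m)$ span a submodule of $L(x)$. Let $b$ be a product of lowering operators. Commuting $b$ to the left shows that the $v_x$-coefficient of $v(m)bv_x$ is a linear combination of numbers $P_{v'}(x)$, and so is zero. The submodule is therefore proper, hence zero. Since $F$ generates $J$, all of $J$ annihilates $L(x)$.
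\end{proof}

\begin{prop}[Selection rule]\label{selection}
If $x\in\cS$ and $\langle\alpha_i,x\rangle_\kappa\neq1$, then $s_i\circ_\kappa x\in\cS$.
\end{prop}
\begin{proof}
Let $\mathfrak{s}=\langle e_i,h_i,f_i\rangle\cong\mathfrak{sl}(2,\C)$. By \eqref{comm}, the operators $v(m)$ transform as the loop module of $F$. By the bound on the weights of $F$, the weight spaces of this loop module with weights in $\Z\alpha_i$ form a direct sum of trivial and adjoint $\mathfrak{s}$-modules. So $F[0]$ is spanned by vectors $v$ that lie in a summand of one of these two kinds. For arbitrary $x$, put $n=\langle\alpha_i,x\rangle_\kappa$. We claim that
\begin{equation}\label{funct}
P_v(s_i\circ_\kappa x)=P_v(x),\qquad\text{respectively}\qquad (n-1)P_v(s_i\circ_\kappa x)=-(n+1)P_v(x).
\end{equation}
These are polynomial identities in $x$, so it suffices to prove them when $n$ is an integer with $n\geq2$.

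In that case $E=U(\mathfrak{s})v_x$ is the Verma $\mathfrak{s}$-module of highest weight $n-1$, and it is preserved by all operators with weight in $\Z\alpha_i$. The vector $f_i^nv_x\in E$ generates a copy of $M(s_i\circ_\kappa x)$, so $v(0)$ acts on it by $P_v(s_i\circ_\kappa x)$. In the trivial case, $v(0)$ commutes with $f_i$, which gives the first identity.

In the adjoint case we obtain an $\mathfrak{s}$-homomorphism $\mathfrak{s}\otimes E\to E$. The module $\mathfrak{s}\otimes E$ is filtered by Verma modules of highest weights $n+1$, $n-1$ and $n-3$. Their Casimir eigenvalues are distinct, since $n\geq2$. So the homomorphism is a multiple of the action of $\mathfrak{s}$, and $v(0)$ acts on $E$ as a multiple of $h_i$. The eigenvalues of $h_i$ on $v_x$ and $f_i^nv_x$ are $n-1$ and $-n-1$, which gives the second identity. The proposition now follows from \eqref{funct} and Lemma \ref{descent}.
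\end{proof}

\begin{cor}\label{halfspace}
If $x\in\cS$, then the set
\[
R(x)=\{\bar\beta\mid\beta\text{ is a positive real root and }\langle\beta,x\rangle_\kappa=1\}
\]
is not contained in any closed linear half-space of $\h_\R$.
\end{cor}
\begin{proof}
Suppose $w=s_{i_n}\cdots s_{i_1}$ is reduced. The positive roots made negative by $w$ are $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ for $1\leq j\leq n$, and
\begin{equation}\label{inv}
\langle\alpha_{i_j},\,s_{i_{j-1}}\cdots s_{i_1}\circ_t x\rangle_t=\langle\beta_j,x\rangle_t .
\end{equation}
So by Proposition \ref{selection}, $w\circ_\kappa x\in\cS$ provided that $w\beta>0$ for every positive $\beta$ with $\langle\beta,x\rangle_\kappa=1$.

If $R(x)$ lay in a half-space, there would be a non-zero $\gamma\in Q$ with $(\gamma,\alpha)\geq0$ for all $\alpha\in R(x)$. For $m\in\N$, the translation by $-m\gamma$ sends $\beta$ to $\beta+m(\bar\beta,\gamma)\delta$. Hence $x-m\kappa\gamma\in\cS$ for all $m\in\N$. This contradicts the finiteness of $\cS$.
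\end{proof}

\begin{rema}
The use of the polynomials $P_v$ to classify modules is standard; see \cite{AdM1}. The identities \eqref{funct} are an instance of the dynamical Weyl group of \cite{EV}. The half-space condition is analogous to the boundedness of clans for Cherednik algebras in \cite{OY}.
\end{rema}

\begin{thm}\label{weights}
\begin{enumerate}
\item[(1)] $\cS\subseteq q^{-1}P$.
\item[(2)] If $\nu\in P_q$, $y\in Y$ and $y-\kappa\nu\in\cS$, then $y=y_i$ for some node $i$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $x\in\cS$. The root subsystem $\Delta'=\{\alpha\in\Delta\mid q(\alpha,x)\in\Z\}$ contains $R(x)$, so it has rank $r$. Suppose that $\Delta'\neq\Delta$, and let $\Delta''$ be an irreducible component of $\Delta'$. By the Borel-de Siebenthal classification, the Coxeter number $h''$ of $\Delta''$ is at most $2$, $6$, $10$ or $18$ in the four respective types. Thus $h''<p$.

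Choose $q'$ with $qq'\equiv1\pmod p$, and let $\mu$ be the orthogonal projection of $qq'x$ to the span of $\Delta''$. It is an integral weight of $\Delta''$, and
\[
R(x)\cap\Delta''\subseteq R''=\{\alpha\in\Delta''\mid(\alpha,\mu)\equiv1\bmod p\}.
\]
We claim that $R''$ lies in a half-space of the real span of $\Delta''$. To check this, we may move $\mu$ by the affine Weyl group of $\Delta''$ at scale $p$, and so assume that its labels are non-negative. The sum of the labels, weighted by the coefficients of $\delta$, is $p>h''$. So some label, say the $j$th, is at least $2$. A real root $\beta$ with $\langle\beta,\mu\rangle_p=1$ is then a non-negative combination of the simple roots other than the $j$th. Their finite parts are linearly independent, and the claim follows. The other components of $\Delta'$ are orthogonal to $\Delta''$, so $R(x)$ lies in a half-space. This contradicts Corollary \ref{halfspace}.

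(2) Write $y=w\circ_p\lambda$ with $w\alpha_\star>0$. The real roots $\beta$ with $\langle\beta,\lambda\rangle_p=1$ form the set
\[
B=\{\alpha_i\mid i\neq\star\}\cup\{\alpha_i+\alpha_\star\mid i\sim\star\}.
\]
Let $B^+=\{\beta\in B\mid w\beta>0\}$. By Lemma \ref{integral} and Corollary \ref{halfspace}, no non-zero real linear form $\gamma$ on the affine root lattice with $\gamma(\delta)=0$ is non-negative on $B^+$.

For each $i\neq\star$, some root of $B^+$ involves $\alpha_i$, since otherwise we could take $\gamma(\alpha_j)=1$ for all $j\neq i$. As $w\alpha_\star>0$, it follows that $B\setminus B^+$ consists of simple roots $\alpha_i$ with $i\sim\star$. Suppose it contained two of them, $\alpha_i$ and $\alpha_j$. The table in Section 2 shows that $a_i+a_j\geq a_\star$. So we could take $\gamma(\alpha_\star)=1$, $\gamma(\alpha_i)=\gamma(\alpha_j)=-1$, and $\gamma$ non-negative on the other simple roots. Hence $B\setminus B^+$ has at most one element.

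Now pass from $\lambda$ to $y$ along a reduced expression for $w$. By \eqref{inv}, each reflection is applied at a node with positive label, and this label equals $1$ at most once. If $w\neq1$, the first reflection is applied at label $1$, at a neighbor $i$ of $\star$, and it yields $y_i$. Every later reflection is applied at a label which is at least $2$. By Lemma \ref{labels}, each of them moves one step further along the same arm.
\end{proof}

By Theorem \ref{arakawa}(1), for antidominant $x$ we have
\begin{equation}\label{groth}
[\bL(x)]=\sum_yN_x(y)[\bM(y)]
\end{equation}
in the Grothendieck group of $\cW^k$-modules, completed with respect to conformal weight. Define $m_{\bL(x)}(y)=\sum_{w\in W}N_x(wy)$. The classes of distinct Verma modules are linearly independent, so this function depends only on $\bL(x)$. Summing over composition factors defines the \emph{numerator} $m_M$ of any $V$-module $M$. It is $W$-invariant and integer-valued. By Theorems \ref{arakawa}(3) and \ref{weights}(1), it is supported on $q^{-1}P$.

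\begin{prop}\label{forms}
For a $V$-module $M$ and $\nu\in P_q$, define a linear form $\xi_{M,\nu}$ on the affine root lattice by
\begin{equation}\label{xi}
\xi_{M,\nu}(\alpha_i)=(-1)^{d_i}[M:\bL(y_i-\kappa\nu)].
\end{equation}
Then $m_M(z\circ_p\lambda-\kappa\nu)=\varepsilon(z)\,\xi_{M,\nu}(z\alpha_\star)$ for all $z\in\What$.
\end{prop}
\begin{proof}
We may assume that $M=\bL(x)$ is irreducible. Put $X=Y-\kappa\nu$. By Lemma \ref{integral}, $X$ is an orbit of an integral Weyl group and consists of antidominant weights. If $Wx$ does not meet $X$, both sides vanish. Otherwise we may take $x\in X$. Then $x=y_i-\kappa\nu$ for some $i$, by Theorems \ref{arakawa}(3) and \ref{weights}(2).

Suppose $w\in W$ and $wX\cap X\neq\emptyset$. Then $\kappa(w\nu-\nu)\in Q$. Since $w\nu-\nu\in Q$ and $\gcd(p,q)=1$, we get $w\nu-\nu\in qQ$. As $\nu$ lies in the open fundamental alcove at scale $q$, this forces $w=1$. Thus $m_M=N_x$ on $X$, and the modules $\bL(y_j-\kappa\nu)$ are pairwise non-isomorphic. Now apply Proposition \ref{chars}.
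\end{proof}

\begin{lemma}\label{negative}
We have $\bL(y_0-\kappa\rho)\cong V$. For $i\neq0$, the lowest conformal weight of $\bL(y_i-\kappa\rho)$ is negative.
\end{lemma}
\begin{proof}
The first assertion holds because $y_0=\rho$. Up to a constant, the lowest weight of $\bL(x)$ is $(x,x)/2\kappa$. Suppose $y$ has label $n$ at $j$. Then replacing $y-\kappa\rho$ by $s_j\circ_py-\kappa\rho$ raises the lowest weight by $n$ if $j\neq0$, and by $n(q-h+1)$ if $j=0$. By Lemma \ref{labels}, the lowest weight for $i\neq0$ is therefore
\[
\frac{d_i(d_i+1)}2-\frac{d_0(d_0+1)}2-d_0(q-h).
\]
This is negative, since $d_i\leq d_0$ and $q>h$.
\end{proof}

\section{Trace functions and shifted conformal vectors}

Let $A$ be a vertex operator algebra of central charge $c$, and let $M$ be an $A$-module. For $v\in A$, let $o(v)$ be the weight-preserving component of $Y_M(v,1)$, and set
\[
Z_M(v,\tau)=\operatorname{tr}_M o(v)e^{2\pi i\tau(L(0)-c/24)}.
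\]
Zhu's grading $A=\bigoplus_nA_{[n]}$ is given by the eigenvalues of $L[0]=L(0)+\sum_{n\geq1}\frac{(-1)^{n-1}}{n(n+1)}L(n)$.

\begin{defn}
A finite family $(M_a)$ of $A$-modules is \emph{modular} if there is a matrix $S$ such that
\begin{equation}\label{modular}
Z_{M_a}(v,-1/\tau)=\tau^n\sum_bS_{ab}Z_{M_b}(v,\tau)\qquad\text{for all }n\text{ and all }v\in A_{[n]}.
\end{equation}
It is a \emph{Galois family} if $S$ can be chosen so that every field automorphism of $\C$ takes each row of $S$ to plus or minus a row of $S$.
\end{defn}

\begin{thm}\label{zhu}
If $A$ is rational and $C_2$-cofinite, its irreducible modules form a modular family. If $A$ is strongly rational, they form a Galois family, whose matrix $S$ is symmetric and squares to a permutation matrix.
\end{thm}

The first statement is Zhu's theorem \cite{Z}, in the form of \cite[Theorem 1.3]{DLM}. The second combines Huang's Verlinde formula \cite{H} with \cite{CoG}; see also \cite{DLN}.

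Now let $A$ be self-contragredient and of CFT type, with conformal vector $\omega^0$. Suppose $u\in A_1$ and $u(0)$ acts semisimply on $A$ with integer eigenvalues. The corresponding \emph{shift} of $A$ is the same vertex algebra with the conformal vector $\omega=\omega^0+u(-2)\one$ \cite{DM}. We allow $u=0$, and we mark objects formed with $\omega^0$ by a superscript $0$. If $u(1)u=\gamma\one$, then $L(n)=L^0(n)-(n+1)u(n)$ and $c=c^0-12\gamma$.

For a module $M$, Li \cite{Li} defines a module $\widetilde M$ on the same vector space, with vertex operators
\[
Y_M\Big(z^{-u(0)}\exp\Big(-\sum_{n\geq1}\tfrac{(-1)^{n-1}}{n}u(n)z^{-n}\Big)v,\,z\Big).
\]
This operation is invertible. If $A$ is strongly rational, it permutes the irreducible modules. If $A$ is a Heisenberg vertex operator algebra, it permutes the Fock modules. We use the next lemma in these two cases.

\begin{lemma}\label{shift}
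For each $v\in A_{[n]}$ there is $\widetilde v\in A^0_{[n]}$, independent of $M$, such that $Z_M(v,\tau)=Z^0_{\widetilde M}(\widetilde v,\tau)$. In particular, the irreducible modules for a shift of a strongly rational vertex operator algebra form a Galois family.
\end{lemma}
\begin{proof}
Put $T=\sum_{n\geq1}\frac{(-1)^{n-1}}nu(n)$. On $\widetilde M$, the operator $L^0(0)$ acts as the operator $L^0(0)-u(0)+\gamma/2$ of $M$. So $L^0(0)-c^0/24$ on $\widetilde M$ equals $L(0)-c/24$ on $M$. Setting $z=1$ in the definition of $\widetilde M$ gives
\[
Z_M(v,\tau)=Z^0_{\widetilde M}(e^Tv,\tau).
\]
The relations $[L^0(m),u(n)]=-nu(m+n)$ imply $[L^0[0],T]=-T$. Therefore
\[
L[0]=L^0[0]-T-u(0)=e^{-T}L^0[0]e^T-u(0).
\]
The operator $u(0)$ commutes with $L[0]$, and $Z_M(u(0)v,\tau)=0$ because $o(u(0)v)=[u(0),o(v)]$. So we may replace $v$ by its component in the kernel of $u(0)$, and then take $\widetilde v=e^Tv$.
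\end{proof}

\begin{prop}\label{family}
Let $U$ be strongly rational and let $A$ be a conformal extension of $V\otimes U$.
\begin{enumerate}
\item[(1)] If $A$ is rational and $\N$-graded, then some modular family of $V$-modules has a member which contains $V$ and has no negative conformal weights.
\item[(2)] If $A$ is a shift of a strongly rational vertex operator algebra, then some Galois family of $V$-modules has a member which contains $V$.
\end{enumerate}
\end{prop}
\begin{proof}
As a module for the strongly finite algebra $V\otimes U$, the algebra $A$ has finite length. It is therefore $C_2$-cofinite \cite{ABD}. So in both cases the irreducible $A$-modules $A^a$ form a modular family, with some matrix $S^A$. Let $U^b$ be the irreducible $U$-modules, with matrix $S^U$. Write $A^a=\bigoplus_bM_{ab}\otimes U^b$ for $V$-modules $M_{ab}$. Then
\[
Z_{A^a}(v\otimes v',\tau)=\sum_bZ_{M_{ab}}(v,\tau)Z_{U^b}(v',\tau).
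\]
The functionals $Z_{U^b}(\cdot,\tau)$ are linearly independent when $\operatorname{Im}\tau$ is large, since their leading terms are the characters of distinct irreducible modules for the Zhu algebra of $U$. Apply $\tau\mapsto-1/\tau$, compare coefficients, and continue analytically. This shows that $(M_{ab})$ is modular with matrix $S^A\otimes(S^U)^{-1}$. In case (2), it is a Galois family by Theorem \ref{zhu} and Lemma \ref{shift}.

Finally, the simple algebra $V\otimes U$ embeds in some irreducible summand $A^a$ of $A$. For this $a$ and for $U^b=U$, the module $M_{ab}$ contains $V$, and each of its conformal weights is a weight of $A$.
\end{proof}

\section{The main theorems on conformal extensions}

Recall that $V$ is the simple principal $W$-algebra at level $-h+p/q$, where $(\g,p)$ is $(D_4,4)$, $(E_6,9)$, $(E_7,14)$ or $(E_8,24)$, and $q>h$ is prime to $p$.

\begin{thm}\label{main}
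Let $U$ be any strongly rational vertex operator algebra, possibly $U=\C$.
\begin{enumerate}
\item[(a)] No conformal extension of $V\otimes U$ is both $\N$-graded and rational.
\item[(b)] Suppose there are integers $n_1$ and $n_2$, both prime to $q$, such that
\begin{equation}\label{cond}
\frac q{h-1}<n_1<\frac q{h-2}<n_2<\frac q{h-3}.
\end{equation}
Then no conformal extension of $V\otimes U$ is a shift of a strongly rational vertex operator algebra.
\end{enumerate}
The hypothesis of (b) holds for every prime $q>(h-1)(h-2)$, and for all sufficiently large $q$.
\end{thm}

The proof needs a description of modular families in terms of numerators. Let $D=q^{-1}P/pQ$, a finite abelian group on which $e^{2\pi i(x,y)/\kappa}$ is a perfect pairing. The following theorem rests on a calculation with Fock modules, which we give in the Appendix.

\begin{thm}\label{fourier}
Let $(M_a)$ be a modular family of $V$-modules with matrix $S$. Then each $m_{M_a}$ is invariant under translation by $pQ$, and for $y\in q^{-1}P$,
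\begin{equation}\label{dft}
\sum_bS_{ab}\,m_{M_b}(y)=|D|^{-1/2}\sum_{x\in D}m_{M_a}(x)e^{-2\pi i(x,y)/\kappa}.
\end{equation}
\end{thm}

From this we deduce a statement that involves only $V$-modules:

\begin{thm}\label{obstruction}
Let $M$ be a member of a modular family of $V$-modules, and suppose $V$ is a composition factor of $M$. Then $M$ has a negative conformal weight. If the hypothesis of Theorem \ref{main}(b) holds, the family is not a Galois family.
\end{thm}
\begin{proof}
Put $\xi=\xi_{M,\rho}$. By \eqref{xi} and Lemma \ref{negative}, $\xi(\alpha_0)\neq0$. Some translation $z\in\What$ satisfies $z\alpha_\star=\alpha_\star+\delta$, and $\varepsilon(z)=1$. Since $m_M$ is $pQ$-periodic, Proposition \ref{forms} gives
\begin{equation}\label{levelzero}
\xi(\delta)=0.
\end{equation}
Hence $\xi(\alpha_i)\neq0$ for some $i\neq0$, and the first assertion follows from Lemma \ref{negative}.

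Now suppose the family is a Galois family. Call a real linear form $\zeta$ on the affine root lattice \emph{alternating} if the numbers $(-1)^{d_i}\zeta(\alpha_i)$ are all non-negative or all non-positive. By \eqref{xi}, every form $\pm\xi_{M',\nu}$ is alternating.

\begin{lemma}\label{galois}
Suppose $n$ is prime to $q$ and $n\rho=w\circ_q\nu$, where $w\in\What$ and $\nu\in P_q$. Then the form $\beta\mapsto\xi(w\beta)$ is alternating.
\end{lemma}
\begin{proof}
Choose an integer $t=1+pl=n+ql'$ with $l,l'\in\Z$. For $y\in Y\subseteq\rho+Q$, we have
\[
t(y-\kappa\rho)-(y-\kappa n\rho)=p(ly-l'\rho)\in p(l-l')\rho+pQ.
\]
Now $\rho\in Q$ except in type $E_7$. In that type $2\rho\in Q$, and replacing $t$ by $t+pq$ changes $l-l'$ by the odd number $q-p$. So in all types we may assume that
\begin{equation}\label{dilate}
t(y-\kappa\rho)\equiv y-\kappa n\rho\pmod{pQ}\qquad\text{for all }y\in Y.
\end{equation}

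Every prime factor of $|P/Q|$ divides $p$, so $t$ is prime to $|D|$. Choose an automorphism $\sigma$ of $\C$ which raises the $|D|$th roots of unity to the power $t$. Write $M=M_a$. Then $\sigma$ takes row $a$ of $S$ to plus or minus some row $a'$, and we put $M'=M_{a'}$. Apply $\sigma$ to \eqref{dft}. Numerators are integer-valued and $\sigma(|D|^{1/2})=\pm|D|^{1/2}$, so comparison with \eqref{dft} for $a'$ gives
\[
\sum_{x\in D}m_{M'}(x)e^{-2\pi i(x,y)/\kappa}=\pm\sum_{x\in D}m_M(x)e^{-2\pi i(tx,y)/\kappa},
\]
with a sign independent of $y$. By Fourier inversion, $m_{M'}(tx)=\pm m_M(x)$. So by \eqref{dilate},
\[
m_{M'}(y-\kappa n\rho)=\pm m_M(y-\kappa\rho)\qquad(y\in Y).
\]
Write $w=(\bar w,\gamma)$. Since $n\rho=\bar w\nu+q\gamma$, we have $w\circ_py-\kappa n\rho=\bar w(y-\kappa\nu)$. The $W$-invariance of $m_{M'}$ now gives
\[
m_{M'}(y-\kappa\nu)=\pm m_M(w\circ_py-\kappa\rho)\qquad(y\in Y).
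\]
By Proposition \ref{forms}, this says that $\xi_{M',\nu}(z\alpha_\star)=\pm\xi(wz\alpha_\star)$ for all $z\in\What$, with a sign independent of $z$. The roots $z\alpha_\star$ span the affine root lattice, so the lemma follows.
\end{proof}

The only root of height $h-1$ is $\theta$, and the only root of height $h-2$ is $\theta-\alpha_1$. Also $(h-1)/(h-3)<2$. So by \eqref{cond}, the weights $n_1\rho$ and $n_2\rho$ lie on no wall at scale $q$. The first is separated from the fundamental alcove only by the wall of $\alpha_0$, and the second only by the walls of $\alpha_0$ and $\alpha_0+\alpha_1$. Thus Lemma \ref{galois} applies with $w=s_0$ and with $w=s_0s_1$.

The form $\beta\mapsto\xi(s_0\beta)$ takes the non-zero value $-\xi(\alpha_0)$ at $\alpha_0$, and it agrees with $\xi$ at $\alpha_i$ for $i\neq0,1$. Both forms are alternating, so $\xi(\alpha_i)=0$ for $i\neq0,1$. By \eqref{levelzero}, $\xi(\alpha_0)=-2\xi(\alpha_1)$. Therefore
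\[
\xi(s_0s_1\alpha_0)=\xi(\alpha_1),\qquad\xi(s_0s_1\alpha_1)=-\xi(\alpha_0+\alpha_1)=\xi(\alpha_1).
\]
So the form $\beta\mapsto\xi(s_0s_1\beta)$ takes the same non-zero value at two adjacent nodes. It is not alternating, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) follow from Proposition \ref{family} and Theorem \ref{obstruction}. The two open intervals in \eqref{cond} lie between $0$ and $q$, and each has length at least $q/((h-1)(h-2))$. This settles the primes $q>(h-1)(h-2)$. In general, by inclusion-exclusion, each interval contains at least $\varphi(q)/((h-1)(h-2))-2^{s}$ integers prime to $q$, where $\varphi$ is Euler's function and $s$ is the number of distinct prime factors of $q$. This quantity is positive for large $q$.
\end{proof}

\section{Examples and limitations}

\begin{exam}
Let $\g$ have type $D_4$. For $q=13$, $17$ and $19$, condition \eqref{cond} holds with $(n_1,n_2)=(3,4)$, $(4,5)$ and $(4,5)$, respectively. So both parts of Theorem \ref{main} apply for every prime $q\geq13$. The first of these algebras has level $-74/13$ and central charge $-3350/13$. By \eqref{cc}, different values of $q$ give non-isomorphic algebras.
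\end{exam}

\begin{exam}
Suppose \eqref{cond} holds. Let $A$ be the tensor product of a strongly rational algebra and a positive-definite even lattice vertex operator algebra, with any background charge that leaves the conformal weights integral. By Theorem \ref{main}(b), no conformal subalgebra of $A$ is isomorphic to $V$. Hence $V$ cannot be obtained from $A$ by taking kernels of screening operators and fixed points of automorphism groups, in any order. The case $U\neq\C$ shows that $V$ also has no conformal embedding in the commutant of a strongly rational subalgebra of a strongly rational vertex operator algebra.
\end{exam}

\begin{exam}
For $D_4$ and $q=7$, the algebra $V$ is the one of central charge $-50$ in \cite{AV}. Theorem \ref{main}(a) extends the non-rationality proved there from $V$ to all $\N$-graded conformal extensions of $V\otimes U$. Condition \eqref{cond} fails, so in this case we make no claim about extensions with negative weights.
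\end{exam}

Periodicity alone cannot prove part (b). Indeed, the form $\xi(\beta)=(\bar\beta,\theta)$ is alternating, vanishes on $\delta$, and is non-zero on $\alpha_0$. It also satisfies $\xi(s_0\beta)=-\xi(\beta)$, so it is excluded only by the second integer in \eqref{cond}. On the other hand, the proof of (b) uses the shifted structure only to obtain a Galois family. It therefore excludes every rational conformal extension whose irreducible modules form one.

\section{Appendix: Proof of Theorem \ref{fourier}}

We use the variable $\mu=x/\sqrt\kappa\in\h_\R$ and the Fourier transform $\widehat f(\mu')=\int f(\mu)e^{2\pi i(\mu,\mu')}\,d\mu$. Let $\mathcal{H}$ be the space of functions of the form $(\text{polynomial})\cdot e^{-\pi(\mu,\mu)}$. For $v\in\cW^k$, put
\[
f_v(\mu)=\eta(i)^r\,Z_{\bM(\sqrt\kappa\mu)}(v,i).
\]

\begin{lemma}\label{hermite}
The functions $f_v$ span $\mathcal{H}^W$, and $\widehat{f_v}=i^nf_v$ for $v\in\cW^k_{[n]}$.
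\end{lemma}
\begin{proof}
Let $\Pi$ be the Heisenberg vertex operator algebra of $\h$, with Fock modules $\Pi_\mu$. The Miura map (see \cite[Chapter 15]{FB}) embeds $\cW^k$ conformally in the shift of $\Pi$ by $u=-(1-\kappa)\rho/\sqrt\kappa$. The induced map of $C_2$-algebras has image $\C[\h]^W$. Moreover, the lowest weight vector of $\Pi_{\mu+u}$ has the same highest weight for $\cW^k$ as $\bM(\sqrt\kappa\mu)$.

These two modules have the same character. For generic $\mu$, the Verma module is irreducible by Theorem \ref{arakawa}(1), and so they are isomorphic. On each graded piece of either module, the trace of $o(v)$ is a polynomial in $\mu$. Hence the trace functions agree for all $\mu$. Since $\widetilde\Pi_{\mu+u}=\Pi_\mu$, Lemma \ref{shift} gives
\begin{equation}\label{fock}
Z_{\bM(\sqrt\kappa\mu)}(v,\tau)=Z_{\Pi_{\mu+u}}(v,\tau)=Z^0_{\Pi_\mu}(\widetilde v,\tau),
\end{equation}
where $\widetilde v\in\Pi^0_{[n]}$ if $v\in\cW^k_{[n]}$.

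The space $\Pi^0_{[n]}$ is spanned by the square-bracket monomials $b_1[-n_1]\cdots b_l[-n_l]\one$ with $b_j\in\h$ and $\sum_j n_j=n$. By \cite{DMN,MT}, the trace function of such a monomial on $\Pi_\mu$ is
\begin{equation}\label{wick}
\frac{e^{\pi i\tau(\mu,\mu)}}{\eta(\tau)^r}\sum\ \prod_{\{j,j'\}\text{ paired}}C(n_j,n_{j'})(b_j,b_{j'})E_{n_j+n_{j'}}(\tau)\prod_{j\text{ unpaired}}\delta_{n_j,1}(b_j,\mu).
\end{equation}
Here the sum runs over partial pairings of $\{1,\ldots,l\}$, and the $C(n_j,n_{j'})$ are constants with $C(1,1)=1$. The function $E_m$ is the Eisenstein series of weight $m$, which is zero for odd $m$, and $E_2$ has constant term $-1/12$.

We have $E_2(i)=-1/(4\pi)$, and for $m>2$ we have $E_m(i)=0$ unless $4\mid m$. Set $\tau=i$, multiply by $\eta(i)^r$, and group the terms of \eqref{wick} according to their pairs with $n_j+n_{j'}>2$. Each non-zero group is a constant multiple of a derivative at $b=0$, of some order $s\equiv n\pmod4$, of
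\[
G_b(\mu)=\exp\Big((b,\mu)-\frac{(b,b)}{8\pi}-\pi(\mu,\mu)\Big).
\]
A Gaussian integral gives $\widehat{G_b}=G_{ib}$. So such a derivative is an eigenfunction of the Fourier transform with eigenvalue $i^s=i^n$. Thus $f_v\in\mathcal{H}$ and $\widehat{f_v}=i^nf_v$.

Each $f_v$ is $W$-invariant, because $\bM(x)$ depends only on $Wx$. Suppose $v$ has $L(0)$-weight $n$. Then its zero mode on $\Pi_{\mu+u}$ has degree at most $n$ in $\mu$, and the part of degree $n$ is the scalar given by the image of $v$ in the $C_2$-algebra $\C[\h]$. So every homogeneous invariant polynomial is the leading term of some $e^{\pi(\mu,\mu)}f_v$. By induction on the degree, the $f_v$ span $\mathcal{H}^W$.
\end{proof}

Now let $(M_a)$ be a modular family. The function $m_a(\mu)=m_{M_a}(\sqrt\kappa\mu)$ is supported on the lattice $\Gamma=P/\sqrt{pq}$, whose dual lattice is $\Gamma^*=\sqrt{pq}\,Q$. Write $\langle m_a,f\rangle=\sum_{\mu\in\Gamma}m_a(\mu)f(\mu)$. Trace functions are additive on exact sequences, so \eqref{groth} gives
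\[
Z_{M_a}(v,\tau)=|W|^{-1}\sum_{\mu\in\Gamma}m_a(\mu)Z_{\bM(\sqrt\kappa\mu)}(v,\tau)
\]
as formal series in $e^{2\pi i\tau}$. By Lemma \ref{growth}, \eqref{fock} and \eqref{wick}, the right side converges absolutely, so this is also an identity of functions. For $v\in\cW^k_{[n]}$, equation \eqref{modular} at $\tau=i$ and Lemma \ref{hermite} now yield
\[
\langle m_a,f_v\rangle=i^n\langle m_a',f_v\rangle=\langle m_a',\widehat{f_v}\rangle,\qquad\text{where }m_a'=\sum_{a'}S_{aa'}m_{a'}.
\]
Therefore $\langle m_a,f\rangle=\langle m_a',\widehat f\rangle$ for all $f\in\mathcal{H}^W$. Since $m_a$ and $m_a'$ are $W$-invariant, the same holds for all $f\in\mathcal{H}$.

For $b\in\h$, consider $f(\mu)=e^{-\pi(\mu-b,\mu-b)}$, whose transform is $\widehat f(\mu)=e^{-\pi(\mu,\mu)+2\pi i(b,\mu)}$. All derivatives of $f$ with respect to $b$ at $b=0$ lie in $\mathcal{H}$. Hence the two sides of
\begin{equation}\label{theta}
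\sum_{\mu\in\Gamma}m_a(\mu)e^{-\pi(\mu-b,\mu-b)}=\sum_{\mu\in\Gamma}m_a'(\mu)e^{-\pi(\mu,\mu)}e^{2\pi i(b,\mu)}
\end{equation}
have the same Taylor series at $b=0$. Both are entire in $b$ by Lemma \ref{growth}, so \eqref{theta} holds for all $b$.

The right side is unchanged by $b\mapsto b+\gamma$ for $\gamma\in\Gamma^*$. The same is then true of the left side, which means that
\[
\sum_{\mu\in\Gamma}\big(m_a(\mu+\gamma)-m_a(\mu)\big)e^{-\pi(\mu,\mu)}e^{2\pi(b,\mu)}=0.
\]
For imaginary $b$ this is an absolutely convergent Fourier series, so its coefficients vanish. Thus $m_a$ is $\Gamma^*$-periodic.

Finally, take $b$ real and compare Fourier coefficients in \eqref{theta} on the torus $\h_\R/\Gamma^*$, which has volume $|\Gamma/\Gamma^*|^{1/2}$. We obtain
\[
m_a'(\mu')=|\Gamma/\Gamma^*|^{-1/2}\sum_{\mu\in\Gamma/\Gamma^*}m_a(\mu)e^{-2\pi i(\mu,\mu')}\qquad(\mu'\in\Gamma).
\]
Since $\sqrt\kappa\,\Gamma=q^{-1}P$ and $\sqrt\kappa\,\Gamma^*=pQ$, these are the two assertions of Theorem \ref{fourier}. \qed

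\end{document}
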